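\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\area}{{\rm Area}}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Pleijel's theorem for free membranes]{A short proof of Pleijel's theorem \\ for free membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Polterovich's theorem that Pleijel's bound on
the number of nodal domains holds for Neumann eigenfunctions of
piecewise analytic planar domains. As in the Dirichlet case, the bound
is deduced from the Faber--Krahn inequality and Weyl's law. The nodal
domains near the boundary are counted by the min-max principle, and
nothing needs to be known about the eigenfunctions at the boundary.
\end{abstract}
\maketitle

\section{Introduction}
Consider the Neumann Laplacian on a bounded domain
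$\Omega\subset\mathbb{R}^2$, and suppose that its spectrum
$0=\lambda_1<\lambda_2\le\dots$ is discrete. For each $k$, let
$\phi_k\in H^1(\Omega)$ be any real eigenfunction with eigenvalue
$\lambda_k$. It is smooth inside $\Omega$ and satisfies
\begin{equation}
\label{weak}
\int_\Omega\nabla\phi_k\cdot\nabla v=\lambda_k\int_\Omega\phi_k v
\qquad\text{for all } v\in H^1(\Omega).
\end{equation}
Denote by $n_k$ the number of its nodal domains, that is, of the
components of $\{x\in\Omega:\phi_k(x)\ne0\}$. Courant's theorem
\cite[chapter VI]{CH} says that $n_k\le k$. For the Dirichlet problem,
Pleijel \cite{Pl} obtained the stronger asymptotic estimate
\begin{equation}
\label{pleijel}
\limsup_{k\to\infty}\frac{n_k}{k}\le\frac{4}{j_1^2}=0.691\ldots,
\end{equation}
with $j_1$ the smallest positive zero of the Bessel function $J_0$. He
conjectured that it also holds for the Neumann problem.

Pleijel's argument rests on two classical facts. The first is the
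Faber--Krahn inequality (see \cite[p.~87]{Ch}): if a Lipschitz function
$g$ on $\mathbb{R}^2$ vanishes outside a bounded open set $D$, then
\begin{equation}
\label{FK}
\area(D)\int_D|\nabla g|^2\ge\pi j_1^2\int_D g^2.
\end{equation}
The second is Weyl's law. If $N(t)$ is the number of eigenvalues not
exceeding $t$, it reads
\begin{equation}
\label{weyl}
\lim_{t\to\infty}\frac{N(t)}{t}=\frac{\area(\Omega)}{4\pi},
\quad\text{or equivalently,}\quad
\lim_{k\to\infty}\frac{\lambda_k}{k}=\frac{4\pi}{\area(\Omega)}.
\end{equation}
For Neumann conditions, \eqref{weyl} holds on every bounded Lipschitz
domain (see \cite{NS}). By Dirichlet--Neumann bracketing it then holds
on every piecewise analytic domain satisfying the interior cone
condition, since finitely many cuts divide such a domain into Lipschitz
ones.

The obstacle in the Neumann case is that \eqref{FK} says nothing about
nodal domains that reach $\partial\Omega$. Polterovich \cite{Po} proved
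the conjecture for piecewise analytic domains with the cone condition.
He bounded the number of such nodal domains using the theorem of Toth
and Zelditch \cite{TZ} on boundary zeros, which is proved by analytic
continuation of eigenfunctions to the complex domain. L\'ena \cite{Le}
treated $C^{1,1}$ domains in all dimensions. He used a partition of
unity to sort the nodal domains into two classes, and handled those near
the boundary by straightening the boundary and reflecting across it.
Beck, Canzani and Marzuola \cite{BCM} extended this method to planar
domains with corners. De Ponti, Farinelli and Violo \cite{DFV} reached
all uniform domains by proving a Faber--Krahn inequality for $\Omega$
viewed as a metric measure space.

In this note we show that \eqref{FK} and \eqref{weyl} already suffice.
We keep L\'ena's idea of two classes of nodal domains, and we define
them through the IMS localization formula \cite[Theorem 3.2]{CFKS},
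which Charron and L\'ena \cite{CL} applied to nodal counts for
Schr\"odinger operators. The difference is that we do not estimate the
areas of the nodal domains near the boundary. We use them as test
functions, as in the proof of Courant's theorem, together with the
Dirichlet eigenfunctions of squares that almost fill $\Omega$. By Weyl's
law, the squares account for almost all the eigenvalues, so there is
room for only a few more test functions.

\begin{theorem}
\label{main}
The estimate \eqref{pleijel} holds for the Neumann problem on every
bounded planar domain whose Neumann spectrum is discrete and obeys
\eqref{weyl}. In particular, it holds on every bounded piecewise real
analytic domain satisfying the interior cone condition.
\end{theorem}

\section{Proof of Theorem \ref{main}}
Fix $\varepsilon>0$. Let $Q$ be a union of finitely many disjoint open
squares such that $\overline Q\subset\Omega$ and
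$\area(\Omega\setminus Q)\le\varepsilon\area(\Omega)$. Choose a real
function $\theta\in C_c^\infty(\Omega)$ equal to $\pi/2$ on $Q$, and set
$$
t_k=\lambda_k+\max|\nabla\theta|^2 .
$$
Neither $Q$ nor $\theta$ depends on $k$. We say that a function
$v\in H^1(\Omega)$ has {\it low energy} if $v\ne0$ and
$\int_\Omega|\nabla v|^2\le t_k\int_\Omega v^2$. Recall that $\nabla v$
vanishes almost everywhere on the set $\{v=0\}$.

Let $D$ be a nodal domain of $\phi_k$, and let $f$ be equal to $\phi_k$
on $D$ and to zero elsewhere. Since $\phi_k$ is smooth in $\Omega$ and
vanishes on $\partial D\cap\Omega$, the function $f$ is locally
Lipschitz in $\Omega$. Its gradient is $\nabla\phi_k$ on $D$ and zero
almost everywhere off $D$. Hence $f\in H^1(\Omega)$, and taking $v=f$ in
\eqref{weak} gives $\int_\Omega|\nabla f|^2=\lambda_k\int_\Omega f^2$.
Put
$$
g_D=f\sin\theta,\qquad h_D=f\cos\theta .
$$
Then $g_D^2+h_D^2=f^2$ and
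$|\nabla g_D|^2+|\nabla h_D|^2=|\nabla f|^2+f^2|\nabla\theta|^2$, so
$$
\int_\Omega|\nabla g_D|^2+\int_\Omega|\nabla h_D|^2
\le t_k\left(\int_\Omega g_D^2+\int_\Omega h_D^2\right).
$$
As $f\ne0$, at least one of $g_D$ and $h_D$ has low energy. Let $m_k$
count the nodal domains for which $h_D$ has low energy, and let $l_k$
count those for which $g_D$ does. Thus $n_k\le m_k+l_k$.

We begin with $m_k$. Let $N_Q(t)$ be the number of Dirichlet eigenvalues
of $Q$ not exceeding $t$. We claim that
\begin{equation}
\label{outer}
m_k+N_Q(t_k)\le N(t_k).
\end{equation}
Take the $m_k$ functions $h_D$ of low energy. Add to them $N_Q(t_k)$
orthogonal Dirichlet eigenfunctions of $Q$ with eigenvalues at most
$t_k$, extended by zero to $\Omega$; these also have low energy. Each
$h_D$ vanishes outside $D\setminus Q$, and the sets $D\setminus Q$ are
disjoint from one another and from $Q$. So all these functions are
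pairwise orthogonal in $L^2(\Omega)$, and so are their gradients. They
therefore span a subspace of $H^1(\Omega)$ of dimension $m_k+N_Q(t_k)$
in which every nonzero element has low energy. By the min-max principle,
such a subspace has dimension at most $N(t_k)$. This proves
\eqref{outer}.

We turn to $l_k$. Because $\sin\theta$ has compact support in $\Omega$,
the function $g_D$, extended by zero, is Lipschitz on $\mathbb{R}^2$. It
vanishes outside $D$, so if it has low energy, \eqref{FK} gives
$t_k\area(D)\ge\pi j_1^2$. The nodal domains are disjoint, and hence
\begin{equation}
\label{inner}
l_k\le\frac{t_k\area(\Omega)}{\pi j_1^2}.
\end{equation}

Adding \eqref{outer} and \eqref{inner}, we get
$$
\frac{n_k}{k}\le\frac{t_k}{k}
\left(\frac{\area(\Omega)}{\pi j_1^2}
+\frac{N(t_k)-N_Q(t_k)}{t_k}\right).
$$
A square of side $a$ has Dirichlet eigenvalues $\pi^2(p^2+q^2)/a^2$,
$p,q=1,2,\dots$, so counting lattice points gives
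$N_Q(t)/t\to\area(Q)/4\pi$. Since $t_k-\lambda_k$ is constant,
\eqref{weyl} now yields
$$
\limsup_{k\to\infty}\frac{n_k}{k}\le\frac{4\pi}{\area(\Omega)}
\left(\frac{\area(\Omega)}{\pi j_1^2}
+\frac{\area(\Omega\setminus Q)}{4\pi}\right)
\le\frac{4}{j_1^2}+\varepsilon .
$$
As $\varepsilon>0$ was arbitrary, the theorem follows. \qed

\begin{remark}
The proofs in \cite{Po,Le,DFV} need only the elementary half of
\eqref{weyl}, namely the lower bound for $N(t)$. Under the cone
condition, and so in the setting of \cite{Po}, the same can be arranged
here. Indeed, on a bounded planar domain with the cone condition the
Sobolev inequality
$$
\|v\|_{L^2}\le C\bigl(\|v\|_{L^1}+\|\nabla v\|_{L^1}\bigr),
\qquad v\in W^{1,1}(\Omega),
$$
holds with $C$ depending only on $\Omega$ \cite[Theorem 4.12]{AF}. If
$h_D$ has low energy, this and the Cauchy--Schwarz inequality give
$1\le C^2(1+\sqrt{t_k})^2\area(D\setminus Q)$. Summing over $D$, we
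obtain
$$
m_k\le\varepsilon\,C^2(1+\sqrt{t_k})^2\area(\Omega).
$$
The min-max principle gives $N(t)\ge N_Q(t)$ for every $Q$, whence
$\limsup\lambda_k/k\le4\pi/\area(\Omega)$. Together with \eqref{inner},
this shows that $\limsup n_k/k\le 4/j_1^2+4\pi C^2\varepsilon$, and
\eqref{pleijel} follows without any appeal to \eqref{weyl}. This variant
is closer to earlier work: non-sharp Faber--Krahn inequalities play the
same role in \cite{Le,DFV}, and Frank and Helffer \cite{FH} derive them
from Sobolev inequalities for degenerate elliptic operators.
\end{remark}

\begin{remark}
The proof of Theorem \ref{main} works in $\mathbb{R}^d$, $d\ge2$, with
cubes in place of squares. Let $\omega_d$ be the volume of the unit ball
and $j$ the smallest positive zero of $J_{d/2-1}$. The bound
\eqref{outer} is unchanged, and \eqref{inner} becomes
$l_k\le t_k^{d/2}\,{\rm Vol}(\Omega)/(\omega_d j^d)$. Hence the Neumann
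Weyl law $N(t)\sim(2\pi)^{-d}\omega_d{\rm Vol}(\Omega)\,t^{d/2}$ implies
$$
\limsup_{k\to\infty}\frac{n_k}{k}\le\frac{(2\pi)^d}{\omega_d^2\,j^d}.
$$
Netrusov and Safarov \cite{NS} proved this law for bounded domains whose
boundary is locally the graph of a H\"older function of exponent
$\alpha>1-1/d$. Such domains may have outward cusps, and so they need
not be uniform or satisfy the cone condition.
\end{remark}

\end{document}
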